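# A short proof of Venjakob's theorems on Iwasawa modules over $p$-adic Lie extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Venjakob proved that, under the weak Leopoldt conjecture, the $S$-ramified Iwasawa module of a $p$-adic Lie extension has no non-zero pseudo-null submodule. We deduce this in one paragraph from Shapiro's lemma and the right exactness of $H^2$. We also give a short proof of his pseudo-isomorphism between the unramified Iwasawa module and the adjoint of the torsion of the $S$-ramified one, and recover its application to Selmer groups.

## 1. Introduction

### Notation

Let $p$ be any prime and $k$ a number field. Let $S$ be a finite set of places containing those above $p$ and $\infty$, and let $S_f$ be its set of finite places. Let $k_S$ be the maximal extension of $k$ unramified outside $S$. Let $k_\infty\subseteq k_S$ be a Galois extension of $k$ whose group $G$ is a $p$-adic Lie group, with decomposition groups $G_v$. Put
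$$\mathcal G=\operatorname{Gal}(k_S/k),\qquad \mathcal H=\operatorname{Gal}(k_S/k_\infty),\qquad \Lambda=\mathbb Z_p[[G]].$$
The ring $\Lambda$ is Noetherian [La, V.2.2.4]. We identify left and right modules through $g\mapsto g^{-1}$. We write $M^\vee$ for the Pontryagin dual. Unadorned tensor products are over $\mathbb Z_p$ and carry the diagonal action.

For a finitely generated $\Lambda$-module $M$, put $E^i(M)=\operatorname{Ext}^i_\Lambda(M,\Lambda)$. These groups do not change when $G$ is replaced by an open subgroup [NSW, 5.4.17]. The module $M$ is *pseudo-null* if
$$E^0(M)=E^1(M)=0.$$
When $G$ has no $p$-torsion, this is the notion used in [V2, §2.2]. We write $M\sim N$ if there is a homomorphism $M\to N$ with pseudo-null kernel and cokernel.

We write $\operatorname{tor}M$ for the kernel of $M\to E^0E^0(M)$. It is the set of elements that are torsion over the domain $\mathbb Z_p[[U]]$, for $U\subseteq G$ open and uniform. The quotient $M/\operatorname{tor}M$ embeds in a finitely generated free module.

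Let $A$ be a discrete $\mathcal G$-module isomorphic to $(\mathbb Q_p/\mathbb Z_p)^r$ as a group, and let $T$ be its Tate module. With $J$ the augmentation ideal of $\mathbb Z_p[[\mathcal G]]$, put
$$X_A=H^1(\mathcal H,A)^\vee,\qquad Y_A=(J\otimes A^\vee)_{\mathcal H}.$$
For $A=\mathbb Q_p/\mathbb Z_p$ we write $X_S$ and $Y_S$. Thus $X_S$ is the Galois group of the maximal abelian pro-$p$ extension of $k_\infty$ unramified outside $S$. Let $X_{nr}$ be its maximal unramified quotient. Let $X_{cs}$ be the maximal quotient of $X_{nr}$ in which all places above $S$ split completely.

### The theorems

We prove both principal theorems of [V2].

**Theorem A** ([V2, Theorems 4.2 and 4.5]). *If $H^2(\mathcal H,A)=0$, then $X_A$ has no non-zero pseudo-null submodule. In particular, $X_S$ has none if $H^2(\mathcal H,\mathbb Q_p/\mathbb Z_p)=0$.*

**Theorem B** ([V2, Theorem 4.9]). *Suppose that $\mu_{p^\infty}\subseteq k_\infty$ and that $\dim G_v\ge2$ for all $v\in S_f$. Then*
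$$X_{nr}(-1)\sim X_{cs}(-1)\sim E^1(Y_S)\sim E^1(\operatorname{tor}Y_S)\cong E^1(\operatorname{tor}X_S).$$
*If moreover $G\cong\mathbb Z_p^d$, then $X_{nr}(-1)\sim X_{cs}(-1)\sim(\operatorname{tor}X_S)^\circ$, where $\circ$ inverts the action of $G$.*

### Earlier proofs

For $G\cong\mathbb Z_p^d$, Theorem A is due to Greenberg [G1] and Nguyen-Quang-Do [Ng]. Greenberg [G2] treats representations over commutative local rings. For non-commutative $G$, I know of two proofs. Both embed $X_A$ in a module of projective dimension at most one.

- Ochi and Venjakob [OV, V2] use Neumann's theorem to pass to a finitely generated Galois group. They take a free presentation and use its relation module and Jannsen's diagram [J1] to bound the projective dimension of $Y_A$. They conclude by the dimension theory of the Auslander regular ring $\Lambda$ [V1].
- A shorter proof starts from the theorem that Galois cohomology is computed by a perfect complex [FK, Proposition 1.6.5], represented by three projective modules. One then shows directly that a module of projective dimension at most one has no non-zero pseudo-null submodule. Kataoka [Ka, §§2 and 3.2] gives this argument for totally real fields.

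The proof of Theorem B in [V2] uses Jannsen's homotopy theory of modules, the dualizing module of the Galois group, and Poitou–Tate duality. The first two can be replaced by Jannsen's spectral sequence for Iwasawa adjoints [J2, Theorem 1 and Corollary 2].

### What is new

The contribution is the proofs.

For Theorem A, we resolve the pseudo-null module instead of the Iwasawa module. The definition of pseudo-nullity then becomes an exact sequence of Galois modules, and its cohomology sequence gives the theorem. No auxiliary Iwasawa module, perfect complex, projective dimension, finiteness theorem or dimension theory is needed. The only arithmetic input is $\operatorname{cd}_p\mathcal G\le2$, which both earlier proofs also use. I have not found this argument in the literature. It extends to matrices Greenberg's idea, for commutative rings, of deducing divisibility of $H^1$ from vanishing of $H^2$ (see [G2]).

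For Theorem B, the central step is Jannsen's identification of $E^1(Y_A)$ with the second Iwasawa cohomology group. We obtain it by one dimension shift on cocycles, without homotopy theory, spectral sequences or arithmetic duality. The remaining steps are standard, and we include their proofs.

We also allow $G$ to have $p$-torsion, and we allow $p=2$ when $k$ has real places. No result of [V2] is used.

## 2. Proof of Theorem A

Let $D=\Lambda^\vee\otimes T$ be the group of continuous maps $G\to A$. It carries commuting left actions of $\mathcal G$ and $\Lambda$, given by
$$(\gamma f)(x)=\gamma\bigl(f(\gamma^{-1}x)\bigr),\qquad (g*f)(x)=f(xg).$$
As a $\Lambda$-module, $D$ is the Pontryagin dual of the right module $\Lambda^r$. As a $\mathcal G$-module, it is coinduced from the $\mathcal H$-module $A$. Shapiro's lemma gives $\Lambda$-linear isomorphisms
$$H^i(\mathcal G,D)\cong H^i(\mathcal H,A).$$
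So the hypothesis of Theorem A says that $H^2(\mathcal G,D)=0$.

Assume first that $p$ is odd or that $k$ is totally imaginary. Then $\operatorname{cd}_p\mathcal G\le2$ [NSW, 8.3.18]. Hence $H^2(\mathcal G,-)$ preserves surjections of discrete $p$-primary modules.

**Proof.** Let $N$ be a pseudo-null right $\Lambda$-module. Choose an exact sequence
$$\Lambda^c\xrightarrow{\ \beta\ }\Lambda^b\xrightarrow{\ \alpha\ }\Lambda^a\to N\to0,$$
where $\alpha$ and $\beta$ are matrices acting on columns. Since $E^0(N)=E^1(N)=0$, the sequence of row vectors
$$0\to\Lambda^a\xrightarrow{\ \cdot\alpha\ }\Lambda^b\xrightarrow{\ \cdot\beta\ }\Lambda^c\tag{1}$$
is exact. Taking Pontryagin duals and tensoring with $T$ gives an exact sequence of $\mathcal G$-modules
$$D^c\xrightarrow{\ \beta\ }D^b\xrightarrow{\ \alpha\ }D^a\to0.$$
The kernel $K$ of $\alpha$ is thus a quotient of $D^c$, so
$$H^2(\mathcal G,K)=0.\tag{2}$$
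Hence $\alpha\colon H^1(\mathcal G,D)^b\to H^1(\mathcal G,D)^a$ is surjective. Its dual $\cdot\alpha\colon X_A^a\to X_A^b$ is therefore injective. But the kernel of this map is $\operatorname{Hom}_\Lambda(N,X_A)$. So every homomorphism $N\to X_A$ is zero. ∎

**The case $p=2$ with real places.** Only (2) needs another justification. Replacing $k$ by a finite extension inside $k_\infty$ changes neither the hypothesis nor the conclusion. So assume that $G$ has no element of order 2.

The decomposition group $\mathcal G_v$ of a real place then has trivial image in $G$. Both $D$ and $K=\beta D^c$ have the form $B\otimes T$, with $B$ a divisible $2$-primary $G$-module. As $\mathcal G_v$-modules, they are therefore direct sums of copies of $A$.

By Tate's theorem [NSW, 8.6.10], restriction gives
$$H^3(\mathcal G,M)\cong\bigoplus_{v\text{ real}}H^3(\mathcal G_v,M)$$
for every discrete $2$-primary $\mathcal G$-module $M$. Since $H^2(\mathcal G,D)=0$, any exact sequence $0\to M'\to D^n\to M\to0$ yields
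$$
\begin{aligned}
H^2(\mathcal G,M)&\cong\ker\bigl(H^3(\mathcal G,M')\to H^3(\mathcal G,D^n)\bigr)\\
&\cong\bigoplus_{v\text{ real}}\operatorname{coker}\bigl(H^2(\mathcal G_v,D^n)\to H^2(\mathcal G_v,M)\bigr).
\end{aligned}
$$
Apply this to the surjection $2\colon D\to D$. As $2$ kills $H^2(\mathcal G_v,D)$, we get $H^2(\mathcal G_v,D)=0$. Hence $H^2(\mathcal G_v,A)=0$, and so $H^2(\mathcal G_v,K)=0$. Applying the formula to $D^c\to K$ now gives (2). ∎

## 3. Three facts about pseudo-null modules

Theorem B needs a small part of the dimension theory of [Bj, V1]. We recall its proof by passage to the graded ring. All modules in this section are finitely generated.

**Lemma 1.**

(a) *Subquotients and extensions of pseudo-null modules are pseudo-null. In particular, $\sim$ is transitive.*

(b) *$E^2(M)$ is pseudo-null for every $M$.*

(c) *Let $C\subseteq G$ be a closed subgroup of dimension at least 2, and let $W$ be a $\mathbb Z_p[[C]]$-module that is finitely generated over $\mathbb Z_p$. Then $\Lambda\otimes_{\mathbb Z_p[[C]]}W$ is pseudo-null.*

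*Proof.* For (a) and (b) we may replace $G$ by an open subgroup. By Lazard's theory, we may then assume that $\Lambda$ is local and that its graded ring for the powers of the maximal ideal $\mathfrak m$ is
$$R=\mathbb F_p[x_0,\dots,x_{\dim G}].$$
This holds when $G$ is uniform with $[G,G]\subseteq G^{p^2}$; see [La] and [V1, §3].

Let $c(M)$ be the codimension of the support of $\operatorname{gr}M$ in $\operatorname{Spec}R$, for any good filtration of $M$. As usual, it is independent of the filtration, and $c(M)=\min\{c(M'),c(M/M')\}$ for $M'\subseteq M$.

Lift a graded free resolution of $\operatorname{gr}M$ to a filtered free resolution of $M$, and dualize. This exhibits $\operatorname{gr}E^i(M)$ as a subquotient of $\operatorname{Ext}^i_R(\operatorname{gr}M,R)$. Since $R$ is regular, the latter module vanishes for $i<c(M)$ and is supported in codimension at least $i$. So $c(M)\ge2$ implies that $M$ is pseudo-null, and $c(E^2(M))\ge2$ for every $M$.

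Conversely, let $N$ be pseudo-null. Then (1) is a free resolution of $M=\operatorname{coker}(\cdot\beta)$, and $E^2(M)=N$. Hence $c(N)\ge2$. Pseudo-nullity is therefore equivalent to $c\ge2$, which proves (a) and (b).

For (c), apply the above to a suitable open subgroup of $C$. The length of $W/\mathfrak m^nW$ is at most that of $W/p^nW$, which is $O(n)$. So $\operatorname{gr}W$ has dimension at most one, and $c(W)\ge\dim C\ge2$. Thus $W$ is pseudo-null over $\mathbb Z_p[[C]]$. Since $\Lambda$ is flat over $\mathbb Z_p[[C]]$, the functors $E^i$ commute with induction, and (c) follows. ∎

## 4. Proof of Theorem B

Let $F$ run through the finite Galois extensions of $k$ in $k_\infty$, and put $\mathcal G_F=\operatorname{Gal}(k_S/F)$. Define
$$H^2_{\mathrm{Iw}}(T)=\varprojlim_{F,n}H^2(\mathcal G_F,T/p^n),$$
using corestriction and reduction as transition maps. We compare both ends of Theorem B with this module.

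**Proposition 2.** *If $H^2(\mathcal H,A)=0$, then*
$$H^2_{\mathrm{Iw}}(T)\cong E^1(Y_A)\sim E^1(\operatorname{tor}Y_A)\cong E^1(\operatorname{tor}X_A).$$

*Proof.* Write $Y=Y_A$. Continuous $\mathcal G$-homomorphisms $\varphi$ on $J$ correspond to continuous 1-cocycles $\gamma\mapsto\varphi(\gamma-1)$. Hence, for every discrete $p$-primary $G$-module $B$,
$$\operatorname{Hom}_{\Lambda,\mathrm{cts}}(Y,B)=Z^1(\mathcal G,B\otimes T).\tag{3}$$
For finite $B$, this group is finite, because $H^1(\mathcal G,B\otimes T)$ is finite by Hermite's theorem. By the topological Nakayama lemma, $Y$ is finitely generated. Continuity in (3) is then automatic.

Let $B$ be finite. Dualizing a surjection $\Lambda^m\to B^\vee$ embeds $B$ in the $G$-module $I=(\Lambda^\vee)^m$, and $I\otimes T=D^m$ as $\mathcal G$-modules. There are two exact sequences:
$$
\begin{array}{ccccccc}
\operatorname{Hom}_\Lambda(Y,I)&\to&\operatorname{Hom}_\Lambda(Y,I/B)&\to&\operatorname{Ext}^1_\Lambda(Y,B)&\to&0,\\[3pt]
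Z^1(\mathcal G,I\otimes T)&\to&Z^1(\mathcal G,(I/B)\otimes T)&\to&H^2(\mathcal G,B\otimes T)&\to&0.
\end{array}
$$
The first ends in zero because $\operatorname{Hom}_\Lambda(-,\Lambda^\vee)=(-)^\vee$ is exact on finitely generated modules. The second is the cohomology sequence, and it ends in zero because $H^2(\mathcal G,D)=0$. We may use cocycles in place of classes there, since coboundaries lift to coboundaries.

By (3), the two sequences begin with the same map. Therefore
$$\operatorname{Ext}^1_\Lambda(Y,B)\cong H^2(\mathcal G,B\otimes T).\tag{4}$$
This is natural in $B$, because any map $B\to B'$ extends to a map $I\to I'$.

Take $B=(\mathbb Z/p^n)[\operatorname{Gal}(F/k)]$ and pass to the inverse limit. The left side of (4) becomes $E^1(Y)$: compute with a resolution of $Y$ by finitely generated free modules, and use exactness of inverse limits of finite groups. By Shapiro's lemma, the right side of (4) is $H^2(\mathcal G_F,T/p^n)$. Under this identification, projection of group rings becomes corestriction, and right multiplication by $g^{-1}$ becomes the usual action of $g$. Thus $E^1(Y)\cong H^2_{\mathrm{Iw}}(T)$ as $\Lambda$-modules.

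Next embed $\overline Y=Y/\operatorname{tor}Y$ in $\Lambda^s$. Then $E^1(\overline Y)\cong E^2(\Lambda^s/\overline Y)$, so we have an exact sequence
$$E^2(\Lambda^s/\overline Y)\to E^1(Y)\to E^1(\operatorname{tor}Y)\to E^2(\overline Y).$$
By Lemma 1(a) and (b), the middle map is a pseudo-isomorphism.

Finally, take the $\mathcal H$-homology of
$$0\to J\otimes A^\vee\to\mathbb Z_p[[\mathcal G]]\otimes A^\vee\to A^\vee\to0.$$
The middle term is free of rank $r$ over $\mathbb Z_p[[\mathcal G]]$, and $H_1(\mathcal H,A^\vee)=X_A$. We obtain an exact sequence $0\to X_A\to Y\to\Lambda^r$. Hence $X_A$ is finitely generated and $\operatorname{tor}X_A=\operatorname{tor}Y$. ∎

**Proposition 3.** *Assume the hypotheses of Theorem B. Suppose that $\mathcal H$ acts trivially on $A$, and put $W=T(-1)$. Then $H^2(\mathcal H,A)=0$ and*
$$X_{nr}\otimes W\sim X_{cs}\otimes W\sim H^2_{\mathrm{Iw}}(T).$$

*Proof.* We use the standard description of the cohomology of the $S$-units of $k_S$ [NSW, §8.3, especially 8.3.11]. These units form a $p$-divisible group. Its $H^1$ over $F$ is the $S$-class group $\operatorname{Cl}_S(F)$. The $p$-part of its $H^2$ injects into the sum of the Brauer groups of the completions of $F$ above $S$.

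For $F$ large enough to be totally imaginary, the Kummer sequence therefore gives
$$0\to\operatorname{Cl}_S(F)/p^n\to H^2(\mathcal G_F,\mu_{p^n})\xrightarrow{\ \mathrm{inv}\ }\bigoplus_{w\in S_f(F)}\mathbb Z/p^n.\tag{5}$$
Restriction multiplies local invariants by local degrees. Corestriction preserves local invariants and induces the norm on class groups.

Take the direct limit of (5) over $n$. Since $\operatorname{Cl}_S(F)$ is finite, $H^2(\mathcal G_F,\mu_{p^\infty})$ embeds in $\bigoplus_w\mathbb Q_p/\mathbb Z_p$. Each $G_v$ with $v\in S_f$ has positive dimension, so the local degrees become divisible by arbitrarily large powers of $p$. Every class thus dies in a larger $F$, and $H^2(\mathcal H,\mu_{p^\infty})=0$. As $A\cong(\mu_{p^\infty})^r$ over $\mathcal H$, this proves the first assertion.

Now put $P=\bigoplus_{v\in S_f}\mathbb Z_p[[G/G_v]]$. By class field theory, the inverse limit of (5) is
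$$0\to X_{cs}\to H^2_{\mathrm{Iw}}(\mathbb Z_p(1))\to P.\tag{6}$$

The kernel of $X_{nr}\to X_{cs}$ is topologically generated by the decomposition groups of the places $w$ of $k_\infty$ above $S_f$. Each of these groups embeds in the Galois group of an algebraic extension of the finite residue field of $k$ below $w$. It is therefore procyclic, and the stabilizer of $w$ in $G$ acts trivially on it. This gives an exact sequence
$$P\to X_{nr}\to X_{cs}\to0.\tag{7}$$

Tensor (6) and (7) with $W$. For each $n$, the group $\mathcal G_F$ acts trivially on $W/p^n$ once $F$ is large. Hence
$$H^2_{\mathrm{Iw}}(\mathbb Z_p(1))\otimes W\cong H^2_{\mathrm{Iw}}(T).$$
Moreover,
$$P\otimes W\cong\bigoplus_{v\in S_f}\Lambda\otimes_{\mathbb Z_p[[G_v]]}W$$
is pseudo-null by Lemma 1(c). Lemma 1(a) now gives both pseudo-isomorphisms. ∎

**Proof of Theorem B.** Propositions 3 and 2, applied to $A=\mathbb Q_p/\mathbb Z_p$, give the displayed chain.

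Suppose that $G\cong\mathbb Z_p^d$, and put $M=\operatorname{tor}X_S$. The structure theorem for torsion modules over the regular local ring $\Lambda$ [NSW, §5.1] gives a pseudo-isomorphism $M'\to M$, where $M'=\bigoplus_i\Lambda/(f_i)$ with $f_i\ne0$. Localizing at the primes of height one shows that $E^1(M)\to E^1(M')$ is a pseudo-isomorphism. The resolutions $0\to\Lambda\xrightarrow{f_i}\Lambda\to\Lambda/(f_i)\to0$ give $E^1(M')\cong(M')^\circ$. Hence
$$E^1(M)\sim(M')^\circ\sim M^\circ,$$
which proves the last assertion. ∎

## 5. The application to Selmer groups

The result on abelian varieties announced in the introduction of [V2] follows from the same two propositions. The local arguments below are those of [V2].

**Corollary.** *Let $\mathcal A/k$ be an abelian variety with dual $\mathcal A^d$. Suppose that at every place above $p$ it has good reduction $\widetilde{\mathcal A}$, and that $\widetilde{\mathcal A}$ has no non-zero geometric $p$-torsion point. Let $k_\infty=k(\mathcal A[p^\infty])$, and assume that $G$ is a torsion-free pro-$p$ group. Let $S$ consist of the places of bad reduction and those above $p$ and $\infty$. Then the $p$-primary Selmer group satisfies*
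$$X_{cs}\otimes\mathcal A^d[p^\infty]^\vee\sim E^1\bigl(\operatorname{tor}(\operatorname{Sel}(\mathcal A,k_\infty)^\vee)\bigr).$$

*Proof.* Take $A=\mathcal A[p^\infty]$. The Weil pairing gives $\mu_{p^\infty}\subseteq k_\infty$ and $T(-1)\cong\mathcal A^d[p^\infty]^\vee$.

Let $v\in S_f$ and $L=k_v(A)$. We claim that $L\ne k_v(\mu_{p^\infty})$. For $v\nmid p$, the extension $L/k_v$ is ramified by the Néron–Ogg–Shafarevich criterion, whereas $k_v(\mu_{p^\infty})/k_v$ is not. For $v\mid p$, good reduction implies that $\mathcal A(k_v(\mu_{p^\infty}))$ has finite torsion, by Imai's theorem [Im]. This proves the claim. Since $G$ is torsion-free, $\operatorname{Gal}(L/k_v(\mu_{p^\infty}))$ is infinite, and so $\dim G_v\ge2$.

Propositions 2 and 3 now give $X_{cs}\otimes T(-1)\sim E^1(\operatorname{tor}X_A)$. It remains to show that $\operatorname{Sel}(\mathcal A,k_\infty)=H^1(\mathcal H,A)$. As $k_\infty$ is totally imaginary, it suffices to check that $H^1(L,\mathcal A)[p^\infty]=0$ for each $v\in S_f$.

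For $v\nmid p$, both the ramification index and the residue degree of $L/k_v$ are divisible by $p^\infty$. The absolute Galois group of $L$ therefore has order prime to $p$, and the group vanishes.

For $v\mid p$, the field $L$ contains $\mu_{p^\infty}$ and so is deeply ramified. For such a field and good reduction, Coates and Greenberg [CG, Proposition 4.8] prove that
$$H^1(L,\mathcal A)[p^\infty]\cong H^1(L,\widetilde{\mathcal A}[p^\infty]).$$
The right side is zero by hypothesis. ∎
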